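\documentclass[12pt,leqno,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\M}{\mathcal M}
\newcommand{\Fop}{\mathcal F_{\mathrm{op}}}

\begin{document}

\title{The quantum null energy condition\\ for R\'enyi divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the sandwiched R\'enyi divergence between an arbitrary
normal state and the vacuum is convex along the translations of a
half-sided modular inclusion, for every real order $\alpha>1$. This
settles Lashkari's R\'enyi quantum null energy conjecture in the
operator algebraic setting, where it was known for integer orders. We
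also calculate the derivative of the divergence as an infimum of null
energies. The proof attaches to a state a function representing a
quantum Fisher information, and compares it with the minimal element in
the lattice of Audenaert, Cai and Hansen.
\end{abstract}

\section{Introduction}

The quantum null energy condition of Bousso, Fisher, Leichenauer and
Wall \cite{BFLW} has received much attention during the last decade. It
asserts that the relative entropy between a state and the vacuum, both
restricted to a region, is convex when the edge of the region is moved
along light rays. Ceyhan and Faulkner \cite{CF} proved it for the
algebras of a half-sided modular inclusion, and Hollands and Longo
\cite{HL} later gave another proof. Lashkari \cite{Lashkari} conjectured
that the sandwiched R\'enyi divergences have the same property. Moosa,
Rath and Su \cite{MRS} verified this for orders $\alpha>1$ in free
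bosonic theories and found violations for $\alpha<1$, and Roy \cite{Roy}
treated free fermions. Kibe and Roy \cite{KR} wrote the conjecture as
logarithmic convexity of an $L_\alpha$-norm along a semigroup and proved
it for half-sided modular inclusions when $\alpha\ge2$ is an integer. To
our knowledge all other orders have remained open in this generality,
including the interval $1<\alpha<2$ next to the relative entropy.

We prove the conjecture for every real $\alpha>1$, every half-sided
modular inclusion and every normal state
(Theorem~\ref{theorem: convexity}). We also obtain a R\'enyi version of
Wall's variational formula \cite{Wall,CF} for the first derivative
(Theorem~\ref{theorem: derivative}).

The method comes from the study of skew information. Audenaert, Cai and
Hansen \cite{ACH} ordered the functions representing quantum Fisher
information by means of the weight function in an exponential
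representation, and they used boundary values of the argument to compare
the Wigner-Yanase-Dyson informations with the Wigner-Yanase information.
We show that the Wigner-Yanase-Dyson information of a null translation,
as a function of its parameter, is itself described by an element of
their lattice. Comparison with the minimal element then gives one
inequality on the positive half-axis and the opposite inequality on the
unit circle. The first controls the slope of the R\'enyi divergence, and
the second is used to show that the divergence stays above its tangent.

\subsection{Notations and basic facts}

Let $\M$ be a von Neumann algebra on a Hilbert space $\mathcal H$ with a
cyclic and separating unit vector $\Omega$, and let $\omega$ be the
corresponding state. We use the Haagerup spaces $L_r=L_r(\M)$ and the
functional $\tr$ on $L_1$. Normal functionals are identified with their
densities in $L_1$, and $\sigma$ denotes the density of $\omega$. We
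identify $\mathcal H$ with $L_2$ in such a way that $\M$ acts by left
multiplication, the commutant $\M'$ acts by right multiplication, and
\[
\Omega=\sigma^{1/2},\qquad J\eta=\eta^*,\qquad
\Delta^{it}\eta=\sigma^{it}\eta\,\sigma^{-it}.
\]
The inner product is linear in the second variable. A vector $\eta$
implements on $\M$ the functional with density $\eta\eta^*$, and two
vectors implementing the same functional differ by a partial isometry on
the right. Besides H\"older's inequality we need the following standard
facts \cite{Terp,Kosaki,Hiai}.

\begin{enumerate}[(A)]
\item For $1\le r<\infty$ the space $\sigma^{1/2r}\M\sigma^{1/2r}$ is
dense in $L_r$, and the states dominated by a multiple of $\sigma$ are
dense among the normal states. For $1<r<\infty$ the norm of $L_r$ is
Fr\'echet differentiable away from zero. Its derivative at
$c\rho^{1/r}$, where $\rho$ is a state and $c>0$, is
$x\to\re\tr\rho^{1-1/r}x$.

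\item For $r<\infty$ the norm topology of $L_r$ is the measure topology,
in which products and the continuous functional calculus \cite{Tikhonov}
are continuous. Thus $\rho^{1/r}\in L_r$ and
$\rho^{1/2-iy}\sigma^{iy}\in L_2$ depend continuously on the state
$\rho$, and $x^{r/2}\in L_2$ depends continuously on a positive
$x\in L_r$.

\item For a faithful positive $\tau\in L_1$ the relative modular
operator $\Delta_\tau$ is given by
$\Delta_\tau^{it}\eta=\sigma^{it}\eta\,\tau^{-it}$. If $0\le s\le1/2$
and $k\in L_r$ with $1/r=1/2-s$, then $k\tau^s$ is in the domain of
$\Delta_\tau^s$ and $\Delta_\tau^s(k\tau^s)=\sigma^sk$.

\item If $\rho\le C\sigma$, then the Connes cocycle
$u(it)=\rho^{it}\sigma^{-it}$ extends to a bounded and strongly
continuous function $u$ from the strip $0\le\re z\le1/2$ into $\M$. It
is holomorphic in the interior, and $u(z)\sigma^z=\rho^z$.
\end{enumerate}

Throughout the paper $1<\alpha<\infty$ and $p=1/\alpha$. The sandwiched
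R\'enyi divergence \cite{BST,Jencova} of a normal state $\varphi$ on
$\M$ is
\begin{equation}\label{divergence}
D_\alpha(\varphi\,\|\,\omega)=\frac{\alpha}{\alpha-1}\log\|x\|_\alpha
\qquad\text{if}\quad\varphi=\sigma^{(1-p)/2}x\,\sigma^{(1-p)/2}
\end{equation}
for a (necessarily unique and positive) $x\in L_\alpha$, and it is
infinite if there is no such $x$.

\subsection{The R\'enyi null energy condition}

Let $U(a)=e^{iaP}$ be a unitary group on $\mathcal H$ such that
\begin{equation}\label{half-sided}
P\ge0,\qquad P\Omega=0,\qquad U(a)\M U(-a)\subseteq\M
\quad\text{for}\quad a\ge0.
\end{equation}
Every half-sided modular inclusion is obtained from such a group
\cite{Wiesbrock,AZ}. In field theory $\Omega$ is the vacuum and $P$ is
an averaged null energy. As in \cite{CF,HL,KR} we take
(\ref{half-sided}) as the hypothesis, and we assume nothing else.
Borchers' theorem \cite{Borchers} states that
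\begin{equation}\label{Borchers}
\Delta^{it}U(a)\Delta^{-it}=U(e^{-2\pi t}a)\quad\text{and}\quad
JU(a)J=U(-a)
\end{equation}
for real $a$ and $t$. We also write $U(b)=e^{ibP}$ for $b$ in the closed
upper half-plane, and we denote by
\[
E(\eta)=\|P^{1/2}\eta\|^2
=\lim_{a\downarrow0}\frac{\langle\eta,(1-e^{-aP})\eta\rangle}{a}
\in[0,\infty]
\]
the energy of a vector. It is a lower semicontinuous function of $\eta$.

Set $\M_a=U(a)\M U(-a)$ for real $a$. For a normal state $\psi$ on
$B(\mathcal H)$ the R\'enyi null energy condition is the assertion that
\begin{equation}\label{conjecture}
S_\alpha(a)=D_\alpha\bigl(\psi|_{\M_a}\,\|\,\omega|_{\M_a}\bigr)
\end{equation}
is a convex function from $\mathbf R$ to $[0,\infty]$, where $\omega$ is
extended by the vector $\Omega$.

For $a\ge0$ the map $\gamma_a(X)=U(a)XU(-a)$ is an endomorphism of $\M$
preserving $\omega$. By \cite[Theorem 5.1]{HJX} the formula
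\[
T_a(\sigma^{1/2r}X\sigma^{1/2r})=\sigma^{1/2r}\gamma_a(X)\sigma^{1/2r}
\qquad X\in\M
\]
defines a completely positive contraction of $L_r$ for $1\le r<\infty$.
These maps form a semigroup which is weakly, and therefore strongly,
continuous. The vectors $\Delta^zU(a)X\Omega$ and
$U(e^{2\pi iz}a)\Delta^zX\Omega$ are continuous in the strip
$0\le\re z\le1/2$ and holomorphic in the interior, and they coincide on
the imaginary axis by (\ref{Borchers}). Setting $z=1/4$ we obtain
\begin{equation}\label{L2}
T_a=e^{-aP}\qquad\text{on }L_2.
\end{equation}
Since this operator is self-adjoint,
\begin{equation}\label{symmetry}
\tr\sigma^{1/2}Y\sigma^{1/2}\gamma_a(X)
=\tr\sigma^{1/2}\gamma_a(Y)\sigma^{1/2}X\qquad X,Y\in\M.
\end{equation}
It follows by density that, for $x\in L_\alpha$,
\begin{equation}\label{restriction}
\varphi=\sigma^{(1-p)/2}x\,\sigma^{(1-p)/2}\quad\Rightarrow\quad
\varphi\circ\gamma_a=\sigma^{(1-p)/2}(T_ax)\,\sigma^{(1-p)/2}.
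\end{equation}
Let $\psi_a$ be the state $X\to\psi(U(a)XU(-a))$ on $\M$. Then
$S_\alpha(a)=D_\alpha(\psi_a\,\|\,\omega)$ and
$\psi_{a+b}=\psi_a\circ\gamma_b$ for $b\ge0$. If $S_\alpha(a)$ is finite
and $x$ corresponds to $\psi_a$ as in (\ref{divergence}), we therefore
have
\begin{equation}\label{reduction}
S_\alpha(a+b)=\frac{\alpha}{\alpha-1}\log\|T_bx\|_\alpha\qquad b\ge0.
\end{equation}
This is the formulation of \cite{KR}.

\section{Inequalities for null translations}

We first compare the skew informations of a translation for different
values of the parameter. The results are then used to bound the norm in
(\ref{reduction}) from below and its derivative from above.

Let $\Fop$ be the set of positive operator monotone functions $f$ on
$(0,\infty)$ with $f(1)=1$ and $f(t)=tf(t^{-1})$. According to
\cite[Theorem 2.1]{ACH}, which builds on \cite{Hansen}, each $f\in\Fop$
has the form
\begin{equation}\label{representation}
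f(t)=\frac{1+t}{2}\exp\int_0^1
\frac{(\lambda^2-1)(1-t)^2}{(\lambda+t)(1+\lambda t)(1+\lambda)^2}\,
h(\lambda)\,d\lambda
\end{equation}
with a measurable weight function $h\colon[0,1]\to[0,1]$. The order
relation $f\preceq g$ of \cite{ACH} amounts to $h_f\ge h_g$ almost
everywhere, and the minimal element $f_{\min}(t)=2t/(1+t)$ has weight
function $1$. Formula (\ref{representation}) also gives the holomorphic
extension of $f$ to $\mathbf C\setminus(-\infty,0]$, and the order
relation thus carries information away from the real axis.

\begin{proposition}\label{proposition: minimal element}
Let $f\in\Fop$. The quotient $f(t)/f_{\min}(t)$ belongs to $[1,\infty)$
for $t>0$, and it belongs to $(0,1]$ for $|t|=1$, $t\ne-1$.
\end{proposition}

\begin{proof}
By (\ref{representation}) we have
\[
\frac{f(t)}{f_{\min}(t)}=\exp\int_0^1\frac{1-\lambda}{1+\lambda}\cdot
\frac{t+t^{-1}-2}{1+\lambda^2+\lambda(t+t^{-1})}\,
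\bigl(1-h(\lambda)\bigr)\,d\lambda.
\]
In the first case $t+t^{-1}\ge2$, and in the second $-2<t+t^{-1}\le2$.
The denominator is positive in both cases.
\end{proof}

\begin{definition}
For a state $\rho\in L_1$ we set
\[
I_\rho(p,a)=1-\tr\rho^{1-p}\,T_a(\rho^p)\qquad 0<p<1,\ a\ge0,
\]
and we introduce the unit vectors $\eta_y=\rho^{1/2-iy}\sigma^{iy}$ for
real $y$.
\end{definition}

If $T_a$ is replaced by the semigroup $\exp(-\frac a2[A,[A,\,\cdot\,]])$
on matrices, then the derivative of $I_\rho(p,a)$ at $a=0$ is the
Wigner-Yanase-Dyson skew information of the observable $A$. The vectors
$\eta_y$ all implement $\rho$. They are the images of $\rho^{1/2}$ under
the cocycle flow used by Ceyhan and Faulkner \cite{CF}.

\begin{theorem}\label{theorem: representing function}
Let $\rho\le C\sigma$ be a state and let $a\ge0$. The function
$p\to I_\rho(p,a)$ extends to a holomorphic function $G$ in the strip
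$0<\re z<1$, and
\begin{equation}\label{central line}
G(1/2-iy)=\bigl\langle\eta_y,(1-e^{-ae^{\pi y}P})\eta_y\bigr\rangle
\qquad y\in\mathbf R.
\end{equation}
Furthermore, there is a function $f\in\Fop$ such that
\begin{equation}\label{G and f}
G(z)=G(1/2)\,\sin(\pi z)\,\frac{f(t)}{f_{\min}(t)}\,,\qquad
t=\tan^2\frac{\pi z}{2}\,.
\end{equation}
\end{theorem}

\begin{proof}
With $u$ as in (D) we set $X_z=u(\bar z/2)^*u(z/2)\in\M$ for
$0\le\re z\le1$. Then $\sigma^{z/2}X_z\sigma^{z/2}=\rho^z$ and
$X_{\bar z}=X_z^*$. The function
\[
F(z)=\tr\sigma^{1/2}X_{1-z}\,\sigma^{1/2}\gamma_a(X_z)
\]
is bounded, and it is holomorphic in the open strip. It is continuous in
the closed strip, since it is the inner product of the vectors
\[
\gamma_a\bigl(u(\tfrac{\bar z}2)\bigr)Ju(\tfrac{1-z}2)\Omega
\qquad\text{and}\qquad
\gamma_a\bigl(u(\tfrac z2)\bigr)Ju(\tfrac{1-\bar z}2)\Omega.
\]
We have $F(\bar z)=\overline{F(z)}$, and $F(1-z)=F(z)$ by
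(\ref{symmetry}). We put $G=1-F$ and notice that $G(p)=I_\rho(p,a)$.

For $z=1/2-iy$ we have $X_{1-z}=X_z^*$ and
\[
\sigma^{1/4}X_z\sigma^{1/4}=\sigma^{iy/2}\rho^{1/2-iy}\sigma^{iy/2}
=\Delta^{iy/2}\eta_y.
\]
Thus $F(z)=\langle\Delta^{iy/2}\eta_y,e^{-aP}\Delta^{iy/2}\eta_y\rangle$
by (\ref{L2}), and (\ref{central line}) follows from (\ref{Borchers}).

On the imaginary axis $X_{iy}$ is a contraction, and
\[
\sigma^{1/2}X_{1-iy}\,\sigma^{1/2}
=\sigma^{iy/2}\rho^{1-iy}\sigma^{iy/2}
\]
has norm one in $L_1$. Hence $|F(iy)|\le1$. By symmetry and the three
lines theorem $|F|\le1$ in the whole strip. If $G=0$ there is nothing
more to prove. Otherwise $\re G>0$ in the open strip by the maximum
principle.

The map $z\to t=\tan^2(\pi z/2)$ takes the open strip conformally onto
$\mathbf C\setminus(-\infty,0]$. It takes $(0,1)$ onto $(0,\infty)$, the
upper half of the strip onto the upper half-plane, and $1-z$ to
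$t^{-1}$. We define
\[
f(t)=\sqrt t\;\frac{G(z)}{G(1/2)}\,.
\]
Then $f$ is positive on $(0,\infty)$ with $f(1)=1$ and
$f(t)=tf(t^{-1})$. In the upper half-plane
\[
\arg f(t)=\tfrac12\arg t+\arg G(z),\qquad|\arg G(z)|<\pi/2,
\]
is a bounded harmonic function. It vanishes on the positive half-axis,
and its limit points on the negative half-axis lie in $[0,\pi]$. The
maximum principle gives $0\le\arg f\le\pi$, so $f$ is operator monotone
by L\"owner's theorem. Finally, (\ref{G and f}) holds because
$f_{\min}(t)=\sqrt t\,\sin\pi z$.
\end{proof}

\begin{corollary}\label{corollary: two inequalities}
For every state $\rho\in L_1$ we have
\begin{align}
\liminf_{a\downarrow0}\frac{I_\rho(p,a)}{a}
&\ge\sin(\pi p)\,E(\rho^{1/2})&&0<p<1,\label{first inequality}\\
E(\eta_y)&\le\frac{1+e^{-2\pi y}}{2}\,E(\rho^{1/2})
&&y\in\mathbf R.\label{second inequality}
\end{align}
\end{corollary}

\begin{proof}
Suppose first that $\rho\le C\sigma$. In (\ref{G and f}) the point $z=p$
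corresponds to $t>0$, while $z=1/2-iy$ corresponds to $|t|=1$ and
$\sin\pi z=\cosh\pi y$. Proposition~\ref{proposition: minimal element}
therefore gives
\begin{align*}
I_\rho(p,a)&\ge\sin(\pi p)\,
\bigl\langle\rho^{1/2},(1-e^{-aP})\rho^{1/2}\bigr\rangle,\\
\bigl\langle\eta_y,(1-e^{-ae^{\pi y}P})\eta_y\bigr\rangle
&\le\cosh(\pi y)\,
\bigl\langle\rho^{1/2},(1-e^{-aP})\rho^{1/2}\bigr\rangle.
\end{align*}
For fixed $a$ both inequalities extend to all states by (A) and (B). We
then divide by $a$ and let $a$ tend to zero.
\end{proof}

Inequality (\ref{first inequality}) is of Stroock-Varopoulos type. The
sharp constants in such inequalities for semigroups on matrices were
determined by Wang \cite{Wang}, cf.\ also \cite[Theorem 5.1]{GW}, and we
claim no novelty in that setting. The dependence on $y$ in
(\ref{second inequality}) was found in \cite{CF} under assumptions of
finite relative entropy. What we need is that both inequalities hold for
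arbitrary states and that their constants match.

\subsection{A lower bound for the norm}

We fix a state $\rho$ and set $\xi=\rho^{1/2}$, and we assume that
$E(\xi)<\infty$. Let $e$ be the support projection of $\rho$, take
$\delta>0$, and put $\tau=\rho+\delta(1-e)\sigma(1-e)$. Then $\tau$ is
faithful, it commutes with $\rho$, and $\tr\tau\le1+\delta$. Since
$\xi=\rho^{1/2-s}\tau^s$, where $\rho^0=e$, we obtain from (C) that
\[
\Delta_\tau^s\xi=\sigma^s\rho^{1/2-s}\qquad0\le s\le1/2.
\]
The operator $R_y=\Delta^{-iy}\Delta_\tau^{iy}$ is right multiplication
by the unitary $\tau^{-iy}\sigma^{iy}\in\M$. Thus $R_y\in\M'$ and
$R_y\xi=\eta_y$.

We shall twice use the following form of the two constants theorem. Let
$g_y$ for $y>0$ be uniformly bounded holomorphic functions from a strip
or a half-plane into $\mathcal H$, weakly continuous up to an interval
$K$ of the boundary. If $\|g_y\|\to0$ pointwise on $K$ as $y\to\infty$,
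then $\|g_y(z)\|\to0$ at each interior point $z$. Indeed, we may assume
$\|g_y\|\le1$. Jensen's inequality for the scalar functions
$\langle\zeta,g_y\rangle$ then gives
$\log\|g_y(z)\|\le\int_K\log\|g_y\|\,d\mu_z$, where $\mu_z$ is the
harmonic measure, and the integral tends to $-\infty$ by Fatou's lemma.

\begin{proposition}\label{proposition: asymptotic invariance}
Set $\Theta_y(b)=R_y^*U(b)\eta_y$. For all real $t$ and $b$ we have
\[
\lim_{y\to\infty}\|\Theta_{y+t}(b)-\Theta_y(b)\|=0.
\]
\end{proposition}

\begin{proof}
We first take $b\ge0$. We have $R_{y+t}=VR_y$ with
$V=\Delta^{-iy}R_t\Delta^{iy}$, and therefore
\begin{align*}
\|\Theta_{y+t}(b)-\Theta_y(b)\|
&=\bigl\|\bigl(V-U(-b)VU(b)\bigr)\eta_y\bigr\|\\
&=\bigl\|\bigl(R_t-U(-c)R_tU(c)\bigr)\Delta^{iy}\eta_y\bigr\|,
\qquad c=e^{-2\pi y}b,
\end{align*}
where we used (\ref{Borchers}). Since $c\ge0$, it follows from
(\ref{half-sided}) that $R_t-U(-c)R_tU(c)$ belongs to $\M'$. On the
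other hand $\Delta^{iy}\eta_y=(\sigma^{iy}\tau^{-iy})\xi$ is obtained
from $\xi$ by a unitary in $\M$. The last norm is consequently equal to
$\|(R_t-U(-c)R_tU(c))\xi\|$, and this tends to zero with $c$.

The functions $\Theta_y$ are bounded by one and continuous in the closed
upper half-plane, and they are holomorphic in the interior. By the two
constants theorem the assertion therefore also holds for $b$ in the open
upper half-plane. For real $b$, $\varepsilon>0$ and $y\ge0$ we have
\[
\|\Theta_y(b+i\varepsilon)-\Theta_y(b)\|^2
=\|(1-e^{-\varepsilon P})\eta_y\|^2
\le\varepsilon E(\eta_y)\le\varepsilon E(\xi)
\]
by (\ref{second inequality}). The estimate is uniform in $y$, so the
assertion extends to all real $b$.
\end{proof}

The next estimate is the easy half of the variational formula for the
R\'enyi divergence in terms of vectors, cf.\ \cite{BST,Jencova}.

\begin{proposition}\label{proposition: Holder}
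For $a\ge0$ the vector
\[
\Phi_a(z)=\Delta_\tau^{-z}\,U(-a)\,\Delta_\tau^z\,\xi
\qquad0\le\re z<1/2
\]
is well defined. The function $\Phi_a$ is weakly continuous, holomorphic
in the interior, and bounded by $(1+\delta)^{1/2}$. If $0<p<1$ and
$s=(1-p)/2$, then
\begin{equation}\label{Holder bound}
\|\Phi_a(s+iy)\|^2\le(1+\delta)\,\|T_b(\rho^p)\|_{1/p},
\qquad b=e^{2\pi y}a.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Delta_\tau^{iy}=\Delta^{iy}R_y$, we obtain from (\ref{Borchers})
that
\[
U(-a)\Delta_\tau^{s+iy}\xi=\Delta^{iy}\zeta,\qquad
\zeta=U(-b)R_y(\sigma^s\rho^{p/2}).
\]
The vector $R_y(\sigma^s\rho^{p/2})$ implements the functional
$\varphi=\sigma^s\rho^p\sigma^s$, so $\zeta$ implements
$\varphi\circ\gamma_b$. By (\ref{restriction}) this functional is also
implemented by $\sigma^s(T_b\rho^p)^{1/2}$. Hence
$\zeta=\sigma^s(T_b\rho^p)^{1/2}v$ for a partial isometry $v\in\M$, and
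\[
\Delta^{iy}\zeta=\sigma^sk,\qquad
k=\sigma^{iy}(T_b\rho^p)^{1/2}v\,\sigma^{-iy}\in L_{2/p}.
\]
According to (C) this vector is in the domain of $\Delta_\tau^{-s}$ and
is mapped to $k\tau^s$. H\"older's inequality gives
\[
\|\Phi_a(s+iy)\|^2=\|k\tau^s\|_2^2\le\|k\|_{2/p}^2\,(\tr\tau)^{2s}
\le(1+\delta)\,\|T_b(\rho^p)\|_{1/p}.
\]
The last norm is at most one, and $\|\Phi_a(iy)\|=1$, so $\Phi_a$ is
bounded as stated. If $\chi$ lies in the spectral subspace of
$\Delta_\tau$ for a compact subset of $(0,\infty)$, then
\[
\langle\chi,\Phi_a(z)\rangle
=\langle\Delta_\tau^{-\bar z}\chi,U(-a)\Delta_\tau^z\xi\rangle
\]
is continuous, and it is holomorphic in the interior. Such vectors are
dense, and the remaining assertions follow from the uniform bound.
\end{proof}

\begin{theorem}\label{theorem: lower bound}
For every state $\rho\in L_1$ and $0<p<1$ we have
\[
\|T_a(\rho^p)\|_{1/p}\ge\exp\bigl(-a\sin(\pi p)\,E(\rho^{1/2})\bigr)
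\qquad a>0.
\]
\end{theorem}

\begin{proof}
We may assume that the energy is finite and use the notation above. For
$0\le\re z<1/2$ the point $-ae^{-2\pi iz}$ lies in the closed upper
half-plane, and we consider the uniformly bounded functions
\[
g_y(z)=\Phi_{ae^{-2\pi y}}(z+iy)-\Theta_y(-ae^{-2\pi iz}).
\]
For real $t$ we calculate
\begin{align*}
\Phi_{ae^{-2\pi y}}(it+iy)
&=R_{y+t}^*\,\Delta^{-i(y+t)}U(-ae^{-2\pi y})\Delta^{i(y+t)}R_{y+t}\,\xi\\
&=\Theta_{y+t}(-ae^{2\pi t}).
\end{align*}
Thus $\|g_y(it)\|\to0$ as $y\to\infty$ by
Proposition~\ref{proposition: asymptotic invariance}. The two constants
theorem shows that $\|g_y(s)\|\to0$ for $s=(1-p)/2$.

Since $-ae^{-2\pi is}=ae^{i\pi p}$, the second term of $g_y(s)$
satisfies
\[
\|\Theta_y(ae^{i\pi p})\|^2
=\bigl\langle\eta_y,e^{-2a\sin(\pi p)P}\eta_y\bigr\rangle
\ge\exp\bigl(-2a\sin(\pi p)\,E(\eta_y)\bigr)
\]
by Jensen's inequality, and $\limsup_{y\to\infty}2E(\eta_y)\le E(\xi)$
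by (\ref{second inequality}). We estimate the first term by
(\ref{Holder bound}), where now $b=a$, and obtain
\[
(1+\delta)\,\|T_a(\rho^p)\|_{1/p}
\ge\liminf_{y\to\infty}\|\Phi_{ae^{-2\pi y}}(s+iy)\|^2
\ge\exp\bigl(-a\sin(\pi p)\,E(\xi)\bigr).
\]
The statement follows since $\delta>0$ is arbitrary.
\end{proof}

\subsection{Convexity of the R\'enyi divergence}

Let $x\in L_\alpha$ be positive and non-zero. Then $T_ax\ne0$, because
$\tr\sigma^{1-p}T_ax=\tr\sigma^{1-p}x>0$ by (\ref{restriction}), and we
may define
\begin{equation}\label{escort}
n(a)=\log\|T_ax\|_\alpha\quad\text{and}\quad
\rho_a=\frac{(T_ax)^\alpha}{\tr(T_ax)^\alpha}\qquad a\ge0.
\end{equation}
Thus $\rho_a$ is a state, and $T_ax=e^{n(a)}\rho_a^p$.

\begin{theorem}\label{theorem: convexity}
Let $1<\alpha<\infty$. The function $n$ is convex on $[0,\infty)$ for
every non-zero positive $x\in L_\alpha$. Consequently, the R\'enyi
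divergence $S_\alpha$ in (\ref{conjecture}) is a convex function from
$\mathbf R$ to $[0,\infty]$ for every normal state $\psi$.
\end{theorem}

\begin{proof}
Suppose first that $x$ is in the domain of the generator of the
semigroup on $L_\alpha$. Then $a\to T_ax$ is continuously
differentiable. It follows from (A) that $n$ is differentiable, and by
(\ref{first inequality}) we have
\begin{equation}\label{slope}
n'(a)=\lim_{b\downarrow0}
\frac{\tr\rho_a^{1-p}\bigl(T_b(\rho_a^p)-\rho_a^p\bigr)}{b}
=-\lim_{b\downarrow0}\frac{I_{\rho_a}(p,b)}{b}
\le-\sin(\pi p)\,E(\rho_a^{1/2}).
\end{equation}
For $c>a$ we now apply Theorem~\ref{theorem: lower bound} to $\rho_a$
and obtain
\begin{align*}
n(c)-n(a)=\log\|T_{c-a}(\rho_a^p)\|_\alpha
&\ge-(c-a)\sin(\pi p)\,E(\rho_a^{1/2})\\
&\ge(c-a)\,n'(a).
\end{align*}
This means that the difference quotient $(n(c)-n(a))/(c-a)$ has a
non-negative derivative with respect to $a$. It is thus increasing in
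$a\in[0,c)$ for every $c$, and $n$ is convex.

For a general $x$ the positive elements
\begin{equation}\label{regularization}
x_\varepsilon=\frac1\varepsilon\int_0^\varepsilon T_bx\,db
\end{equation}
are in the domain of the generator, and they converge to $x$ as
$\varepsilon\to0$. The corresponding convex functions converge pointwise
to $n$, which is therefore convex.

Finally, take three points $a_0<a_1<a_2$. If $S_\alpha(a_0)$ is
infinite, the convexity inequality for these points is trivial.
Otherwise it follows from (\ref{reduction}) with $a=a_0$.
\end{proof}

The same estimates determine the derivative. Suppose that $S_\alpha(a)$
is finite and that $x$ corresponds to $\psi_a$ as in (\ref{divergence}).
We call $x^\alpha/\tr x^\alpha$ the escort state of $\psi_a$.

\begin{theorem}\label{theorem: derivative}
Suppose that $S_\alpha(a)<\infty$, and let $\rho$ be the escort state of
$\psi_a$. The right derivative of $S_\alpha$ is given by
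\begin{align*}
-\partial^+S_\alpha(a)
&=\frac{\alpha}{\alpha-1}\,\sin\Bigl(\frac\pi\alpha\Bigr)\,
E(\rho^{1/2})\\
&=\frac{2\alpha}{\alpha-1}\,\sin\Bigl(\frac\pi\alpha\Bigr)\,
\inf\bigl\{E(\eta)\mid\eta\in\mathcal H\text{ implements }\rho\bigr\},
\end{align*}
where the three expressions may be infinite simultaneously.
\end{theorem}

\begin{proof}
We use (\ref{reduction}) and the notation (\ref{escort}), so that
$\rho=\rho_0$, and we claim that
\begin{equation}\label{two-sided bound}
\sin(\pi p)\,E(\rho_b^{1/2})\le\frac{n(0)-n(b)}{b}
\le\sin(\pi p)\,E(\rho_0^{1/2})\qquad b>0.
\end{equation}
The second inequality is Theorem~\ref{theorem: lower bound}. If $x$ is
in the domain of the generator, then the first follows from
(\ref{slope}) and the convexity of $n$. It extends to all $x$ by the
approximation (\ref{regularization}), since $\rho_b^{1/2}$ depends
continuously on $x$ by (B) and $E$ is lower semicontinuous. We let $b$
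tend to zero in (\ref{two-sided bound}), use lower semicontinuity once
more, and obtain the first identity.

By (\ref{second inequality}) the infimum in the statement is at most
$E(\rho^{1/2})/2$. For the converse we use a standard argument from the
theory of Dirichlet forms. If $\eta$ implements $\rho$, then
$|\eta^*|=\rho^{1/2}$, and the matrices
\[
m_\pm=\begin{pmatrix}|\eta^*|&\pm\eta\\ \pm\eta^*&|\eta|\end{pmatrix}
\]
are positive in $L_2(M_2(\M))$ and orthogonal to each other. The map
$T_b=e^{-bP}$ is completely positive, so
$\langle m_-,(\mathrm{id}\otimes T_b)m_+\rangle\ge0$. Since $P$ commutes
with $J$, this may be written as
\[
\bigl\langle|\eta^*|,(1-e^{-bP})|\eta^*|\bigr\rangle
+\bigl\langle|\eta|,(1-e^{-bP})|\eta|\bigr\rangle
\le2\bigl\langle\eta,(1-e^{-bP})\eta\bigr\rangle.
\]
We omit the second term, divide by $b$ and let $b$ tend to zero. This
gives $E(\rho^{1/2})\le2E(\eta)$ and proves the second identity.
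\end{proof}

The constant in front of the infimum tends to $2\pi$ as $\alpha\to1$,
which is the constant in the formula of Wall \cite{Wall} and of Ceyhan
and Faulkner \cite{CF} for the relative entropy. The R\'enyi null energy
condition thus says that the least energy needed to implement the escort
state decreases as the region is moved along the light ray. In view of
the examples in \cite{MRS} the condition does not extend to orders
below one.

\end{document}
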